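# Integrable arrangements of face-centered quad equations: a converse to consistency on the face-centered cube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kels showed that ten combinations of type-A and type-C face-centered quad equations satisfy consistency-around-a-face-centered-cube (CAFCC). He left open the question of which arrangements of these equations in the square lattice have vanishing algebraic entropy. This paper answers the question for periodic arrangements whose double edges follow parallel diagonals, for all ten combinations and for the elliptic equation $A4$. The entropy vanishes if and only if the parameters are carried by rapidity lines, as they are on a layer of consistent face-centered cubes. In every other case the degrees grow exponentially in all four directions. The proof uses an invariant Poisson bracket to show that the degrees satisfy a discrete wave equation with a non-negative source.

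## 1. Introduction

Multidimensional consistency [2,6] and vanishing algebraic entropy [5,13,14] are two standard criteria for the integrability of lattice equations. For the five-point equations known as face-centered quad equations, the appropriate form of consistency is CAFCC. It was introduced by Kels [9], together with equations of types A, B and C, and it leads to Lax matrices [10]. The type-A equations are discrete Toda equations [1,3,6].

Kels later formulated CAFCC with type-C equations on faces of the cube [11]. He verified it for ten combinations of type-A and type-C equations and derived Lax pairs. These results give a sufficient condition for integrability. However, the computations of Gubbiotti and Kels [7] indicate that the degree growth of CAFCC equations depends on how they are arranged in the lattice, and it is noted in [11, §2(b)] that no general criterion is known.

The aim of this paper is to turn the sufficient condition into a characterisation. Each equation is allowed its own parameters, provided that neighbouring equations agree on their common edge. For periodic arrangements of the striped kind used in [7,11], the entropy then vanishes only for the assignment of parameters prescribed by CAFCC. One violation per period makes the entropy positive, however large the period is.

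Degrees will be counted through singularities. This idea is due to Halburd [8], and Mase [12] made it rigorous for a class of quad equations. Singularities are described by edge biquadratics, as for the Adler–Bobenko–Suris equations [4]. The new ingredient is an inequality, derived from the Poisson bracket, that holds for every singularity pattern. It removes the need to list the patterns of a non-integrable arrangement.

The arrangements and the main theorem are presented in §2. Necessity is proved in §3, and sufficiency and Lax matrices are treated in §4. Appendix A contains the properties of individual equations that are used. The three combinations involving additive four-leg forms are handled in Appendix B.

## 2. Face-centered quad equations and lattice arrangements

Rotate the lattice of [11] by $45^\circ$, so that its vertices are $v=(n,t)\in\mathbb Z^2$. The corner variables $x_a,x_b,x_c,x_d$ of the equation centered at $x=x_v$ become the neighbours $x_W,x_N,x_S,x_E$. The same subscripts label the four edges at $v$. Unit squares of $\mathbb Z^2$ are called *plaquettes*.

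The equations have the four-leg form
$$a_W\,a_E=a_N\,a_S, \tag{2.1}$$
where the leg $a_e$ depends on $x$, on the variable $y$ at the other end of $e$, and on a parameter $\theta_e$. In the notation of [11],
$$(\theta_W,\theta_N,\theta_S,\theta_E)=(\beta_1-\alpha_2,\ \beta_2-\alpha_2,\ \beta_1-\alpha_1,\ \beta_2-\alpha_1),$$
with logarithms of the parameters taken in the hyperbolic case. Thus the only constraint within one equation is
$$\theta_W+\theta_E=\theta_N+\theta_S. \tag{2.2}$$

Put $X(u)=\wp(u)$ in the elliptic case, $(X,Y)=(\cosh u,e^u)$ in the hyperbolic case, and $(X,Y)=(u^2,u)$ in the rational case. Parameters are taken modulo the periods of $X$. An *$X$-vertex* has $x=X(u)$ and a *$Y$-vertex* has $x=Y(u)$. The letter $Z$ stands for whichever function applies.

A *single edge* joins vertices of the same kind and has the leg
$$a=\frac{y-Z(u+\theta)}{y-Z(u-\theta)}. \tag{2.3}$$
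In the elliptic case this is multiplied by $\sigma(u+\theta)^2/\sigma(u-\theta)^2$, with representatives for which (2.2) holds exactly. Four single edges give a type-A equation. For $Z=\wp,\cosh u,e^u,u^2,u$ these are $A4$, $A3_{(1)}$, $A3_{(0)}$, $A2_{(1;1)}$, $A2_{(1;0)}$.

A *double edge* also has a sign $\varepsilon=\pm1$. Its leg is $c(x;y;\theta)$ if $\varepsilon=1$ and $1/c(x;y;-\theta)$ if $\varepsilon=-1$, with $c$ given in Table 1. A type-C equation has one horizontal and one vertical double edge, of equal sign. Negating all signs and parameters inverts every leg, and so does not change the equations.

| Class | Center | Other end | $c(x;y;\theta)$ | Hyperbolic | Rational |
|---|---|---|---|---|---|
| I | $X$ | $Y$ | $\dfrac{y-Y(-u-\theta)}{y-Y(u-\theta)}$ | $C3_{(\frac12;\frac12;0)}$ | $C2_{(1;1;0)}$ |
| I | $Y$ | $X$ | $Y'(\theta)\,(y-X(u+\theta))$ | $C3_{(\frac12;0;\frac12)}$ | $C2_{(1;0;1)}$ |
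| II | $Y$ | $Y$ | $Y'(\theta)\,(y-Y(-u-\theta))$ | $C3_{(1;0;0)}$ | $C2_{(1;0;0)}$ |
| III | $Y$ | $Y$ | $e^\theta y$ | $C3_{(0;0;0)}$ | – |

*Table 1. Legs of double edges. The other type-C equations of [11], namely $C2_{(0;0;0)}$, $C1_{(1)}$ and $C1_{(0)}$, form classes IV and V of Appendix B.*

### (a) Arrangements and rapidity lines

Fix one of the three cases and, if there are double edges, one class. An *arrangement* assigns a kind to each vertex, and a type, parameter and (if double) sign to each edge, so that each vertex carries a type-A or type-C equation. The data of an edge are shared by its two ends. It is assumed throughout that
$$2\theta_e\ne0\ \text{ on single edges},\qquad 2(\theta_N+\theta_S)\neq0\ \text{ at type-A vertices}. \tag{2.4}$$
An arrangement is *periodic* if it is invariant under two independent translations.

A *rapidity line* is a diagonal line through midpoints of edges. The edges it crosses form a *staircase*. Each edge is crossed by one line running north-east and one running north-west. An arrangement is *striped* if its double edges are those crossed by some set of parallel lines. This includes all purely type-A arrangements and the type-C lattice of [11, Figure 4].

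In classes I and IV only one pattern of double edges is not striped. In these classes double edges separate two kinds of vertices, so each plaquette has an even number of them. A plaquette whose only double edges are opposite forces four double edges on the plaquettes across them. A plaquette with four forces two opposite ones on each neighbour. Together these produce the checkerboard of $2\times2$ blocks of vertices. If neither occurs, every path of double edges is a staircase, and disjoint staircases are parallel.

On a layer of CAFCC cubes the parameters belong to the lines:
$$\theta_e=\beta_j-\alpha_i\quad\text{for the edge crossed by north-east line } i \text{ and north-west line } j. \tag{2.5}$$
For a plaquette with bottom, right, top and left parameters $\theta_1,\theta_2,\theta_3,\theta_4$, this implies
$$\theta_1+\theta_3=\theta_2+\theta_4. \tag{2.6}$$
Conversely, (2.2) and (2.6) together say that all mixed differences of $\theta_e$ in $(i,j)$ vanish, which gives (2.5).

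### (b) The criterion for integrability

Take independent initial values $x_i$ on rows $t=0,1$, which form a double staircase in the sense of [7]. Solve (2.1) upwards, and put
$$d_v=\sum_i\deg_{x_i}x_v,\qquad \eta=\limsup_{t\to\infty}\frac1t\log\max_n d_{(n,t)}.$$
The total degree of $x_v$ differs from $d_v$ by a factor of at most $O(t)$, so $\eta$ is the usual algebraic entropy. It is defined likewise for the other three directions.

**Theorem 2.1.** *Consider a periodic striped arrangement of $A4$, or of any of the ten combinations of type-A and type-C equations of [11]. The following are equivalent.*

1. *The entropy vanishes in at least one direction.*
2. *Every plaquette satisfies (2.6).*
3. *The parameters have the CAFCC form (2.5).*
4. *In all four directions, the degrees on row $t$ are at most $2t^2-2t+1$.*

For example, take $A4$ with vertical parameters $a$ and $b$ on alternate rows, and with $(a+b)/2$ on all horizontal edges. Each equation satisfies CAFCC by itself. Nevertheless, the entropy is positive unless $a=b$.

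The implications $2\Leftrightarrow3$ and $4\Rightarrow1$ are clear. The main assertion, $1\Rightarrow2$, is proved next.

## 3. Necessity of the CAFCC parameters

Everything in this section holds both in the plane and on a cylinder $n\in\mathbb Z/L$, where $L\ge5$ is a horizontal period. Since the evolution is invertible, any two consecutive rows freely generate the same field $K$.

### (a) Multiplicities of edges

Appendix A associates a biquadratic $h_e(x,y)$ to each edge. It also gives a polynomial form $F$ of each equation, quadratic in the center and multilinear in the corners. The *special values* of a variable are $\infty$ in the non-elliptic cases, and also $0$ at hyperbolic $Y$-vertices.

A *place* $\nu$ is the valuation of $K$ defined by an irreducible polynomial $p$ in the initial values, or by $x_i=\infty$. Its weight $|\nu|$ is $\sum_i\deg_{x_i}p$ or $1$, respectively. The sign $\equiv$ denotes equality of residues at $\nu$. A variable is *constant at $\nu$* if its residue lies in $\mathbb P^1(\mathbb C)$.

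Put $\hat x=x$ if $\nu(x)\geq0$, and $\hat x=1/x$ otherwise. Let $H_e$ and $\hat F$ be $h_e$ and $F$ written in these coordinates, as forms of degrees $(2,2)$ and $(2,1,1,1,1)$. The symbols $\partial_v,\partial_S$ denote derivatives with respect to $\hat x_v,\hat x_S$.

The *multiplicity* of $e=vw$ is $m_e=\nu(H_e)\ge0$. A rational function has equally many zeros and poles, so
$$\sum_\nu|\nu|\,m_e=2d_v+2d_w. \tag{3.1}$$
Define $s_v(\nu)=m_N+m_S-m_W-m_E$. Then the degrees obey the wave equation
$$d_N+d_S-d_W-d_E=J_v,\qquad J_v=\tfrac12\sum_\nu|\nu|\,s_v(\nu). \tag{3.2}$$

Write $\hat F=P\hat x_N+R$. Identity (A.3) becomes $P^2H_N=H_WH_EH_S$, and therefore
$$s_v=2\bigl(m_S-\nu(P)\bigr). \tag{3.3}$$
In particular $s_v$ is even and $m_N\le m_S+m_W+m_E$.

Extend $\nu$ to the algebraic closure of $K$. If $x_v$ is not constant at $\nu$, all non-zero algebraic functions of $x_v$ are units. The roots of $h_e(x_v,\cdot)$ are the zero and the pole of the leg at $v$. Ignoring factors that depend only on $u$, it follows that in this case
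$$m_e=|\nu(a_e)|,\qquad \nu(a_W)+\nu(a_E)=\nu(a_N)+\nu(a_S). \tag{3.4}$$

### (b) The Poisson bracket

The first lemma is the usual symplectic property of a discrete Lagrangian system; compare [3, §4].

**Lemma 3.1.** *There is a Poisson bracket on $K$ for which the only non-zero brackets among the variables of any two consecutive rows are $\{x_S,x_v\}=h_S(x_v,x_S)$.*

*Proof.* Define the bracket in this way on rows $0,1$, and suppose it has this form on rows $t-1,t$. For $v$ in row $t$, formula (A.1) gives $\{\log a_S,u_v\}=1$. Put
$$p_v=\log a_N=\log a_W+\log a_E-\log a_S.$$
Then $\{u_v,p_w\}=\delta_{vw}$. The bracket $\{p_v,p_w\}$ can be non-zero only for neighbours. In that case it equals
$$\partial_{u_w}\log a(x_v;x_w)-\partial_{u_v}\log a(x_w;x_v),$$
which vanishes by (A.1), since $h_e$ is the same at both ends. Finally, $x_N$ is a function of $u_v$ and $p_v$, and (A.1) gives $\{x_v,x_N\}=h_N$. ∎

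Because $\{\hat x_S,\hat x_v\}=\pm H_S$ on the initial rows, the bracket preserves the valuation ring of every place. Let $\pi$ be a uniformiser. For $f=\pi^{\nu(f)}f_0\neq0$, let $\xi(f)$ be the residue of $\{\pi,f_0\}/f_0$, and put $[f]=(\nu(f),\xi(f))$. The Leibniz rule gives
$$\pi\,\frac{\{f,g\}}{fg}\equiv\nu(f)\xi(g)-\nu(g)\xi(f). \tag{3.5}$$

Call $f,g$ *conjugate* if $[f]$ and $[g]$ are linearly independent. Then $\nu(\{f,g\})=\nu(f)+\nu(g)-1$, while for all other pairs
$$\nu(\{f,g\})\ge\nu(f)+\nu(g). \tag{3.6}$$
A function $G$ that commutes with a conjugate pair has $[G]=0$. Hence **(3.6) holds whenever some $G$ with $\nu(G)\ne0$ commutes with both $f$ and $g$.**

The following formula will be used repeatedly. If $f$ depends only on the row of $v$, and $g$ depends only on that row and $x_S$, then
$$\{f,g\}=\pm H_S\,\partial_vf\,\partial_Sg. \tag{3.7}$$

**Lemma 3.2.** *Let $v,w$ be neighbours in row $t\geq1$. Let $f(\hat x_v,\hat x_w)$ be a polynomial with $\nu(f)>0$ and $\nu(\partial_vf)=0$, and suppose the residue of $x_v$ is not a special value. Then $x_w$ and the variables of rows $t-1,t$ outside the columns of $v,w$ have algebraically independent residues. If $x_v$ is not constant, then also $\nu(f)=1$.*

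*Proof.* If $m_S=0$, let $g$ be a unit of the form $\hat x_S+\text{const}$. If $m_S>0$ and $\partial_SH_S$ is a unit, let $g=H_S$. In both cases (3.7) gives $\nu(\{f,g\})=\nu(g)$. So $f,g$ are conjugate and $\nu(f)=1$.

Otherwise $H_S\equiv\partial_SH_S\equiv0$. By (E1) of Appendix A, the residue of $(x_v,x_S)$ is then a smooth ramification point of the edge curve. So both variables are constant and $\partial_vH_S$ is a unit. If $\hat x_S\equiv y_0$, then $H_S$ and $\hat x_S-y_0$ violate (3.6) and are conjugate.

In each case, every function of the variables in the statement commutes with the conjugate pair. Every non-zero such function therefore has valuation zero. ∎

### (c) Positivity of the source

**Proposition 3.3.** *For every place $\nu$ and every vertex $v$ with $t\ge1$, one has $s_v(\nu)\ge0$.*

*Proof.* There are three cases.

*Case 1: $x_v$ is not constant.* Suppose $m_W$ and $m_E$ are both positive. Then the residues of $x_W$ and $x_E$ are algebraic over that of $x_v$, so they are dependent. One of the two edges is single, and Lemma 3.2 applied to its $H_e$ says that they are independent. Thus at most one of $m_W,m_E$ is positive, and (3.4) gives $s_v\geq0$.

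*Case 2: $x_v$ is constant, and the residues of $x_W,x_E$ are independent.* Only components $x_v=\text{const}$ can contribute to $m_W+m_E$. These occur only for a double edge, and by (E3) they contribute equally to the vertical double edge.

*Case 3: $x_v$ is constant, and some $G\in\mathbb C(x_W,x_E)$ has $\nu(G)\ne0$.* By Lemma 3.2, with $f=\hat x_v-\text{const}$, the residue of $x_v$ is special.

Regard $\hat F$ as a bilinear polynomial in $\hat x_N,\hat x_S$, and let $k$ be the least valuation of its four coefficients. There is a polynomial $f(\hat x_W,\hat x_v,\hat x_E)$ with
$$\nu(f)\ge k,\qquad\nu(\partial_vf)=0.$$
For $k=0$ take $f=\hat x_v$. For $k>0$, Lemma A.1(b) shows that one of the four coefficients will do.

The function $G$ commutes with $x_W,x_v,x_E,x_S$. So for every non-zero function $g$ of these variables, (3.6) and (3.7) give
$$k+\nu(g)\le m_S+\nu(\partial_Sg). \tag{3.8}$$
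The choice $g=\hat x_S$ gives $k\le m_S$.

Suppose that $\nu(P)>m_S$. Then $\nu(R)>m_S$ too, since $R=-P\hat x_N$. Applying (3.8) to $P$ and $R$ shows that $\partial_SP$ and $\partial_SR$ have valuations greater than $k$. The same then holds for $P-\hat x_S\partial_SP$ and $R-\hat x_S\partial_SR$. These are the four coefficients, which contradicts the definition of $k$. Hence $\nu(P)\le m_S$, and (3.3) gives the result. ∎

### (d) Creation of singularities

Let $e=vw$ be a single horizontal edge in row $t\ge1$, and suppose that the edge below $v$ is single or that $t=1$. Say that $\nu$ is *born at $e$* if $m_e>m_S$, where $S$ is the edge below $v$.

**Lemma 3.4.** *If $\nu$ is born at $e$, then:*

*(a) $x_v,x_w$ are not constant, $m_e=1$, and the edges below $v,w$ have multiplicity $0$;*

*(b) at every other vertex of row $t$ all four multiplicities vanish, and the residues of the variables above these vertices are algebraically independent over those of row $t$;*

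*(c) the edges above $v,w$ have multiplicity $1$.*

*Proof.* First it is shown that $x_v$ is not constant. For $t=1$ this is clear, since $\nu$ is then a component of $h_e=0$. Suppose $t>1$ and $x_v$ is constant. Then $x_w$ is constant by (E2), and $G=\hat x_w-\text{const}$ makes (3.6) valid for functions of $x_v,x_w,x_S$.

Put $a=\nu(\partial_vH_e)$ and $b=\nu(\partial_SH_S)$. The pair $H_e,H_S$ gives $m_e\le a+b$. Now choose
$$f=\begin{cases}\partial_vH_e,&a>0,\\ \hat x_v-\text{const},&a=0,\end{cases}\qquad g=\begin{cases}\partial_SH_S,&b>0,\\ \hat x_S,&b=0,\end{cases}$$
with the constant chosen so that $\nu(f)>0$. By (E2), $H_e$ and its first two $\hat x_v$-derivatives cannot all vanish, so $\partial_vf$ is a unit. The pair $f,\hat x_S$ gives $m_S>0$, and then $\partial_Sg$ is a unit for the same reason. The pair $f,g$ now gives $a+b\le m_S$. Hence $m_e\le m_S$, a contradiction.

So $x_v$ is not constant, and by (E2) neither is $x_w$. Lemma 3.2 gives $m_e=1$, and hence $m_S=0$. A unit $g=\hat x_S+\text{const}$ is conjugate to $H_e$, so $[g]=(0,\xi)$ with $\xi\ne0$. By (3.5), everything that commutes with $g$ has valuation zero. This includes the biquadratic of the edge below $w$, which proves (a).

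By Lemma 3.2, the edges $W,E,S$ at any other vertex of the row have multiplicity zero. So does $N$, by (3.3). At such a vertex $x_N$ is a Möbius function of $x_S$, whose determinant $\pm H_WH_E$ is a unit. This proves (b), and (c) follows from (3.4). ∎

Let $B_e$ be the total weight of the places born at $e$.

**Lemma 3.5.** *Let $e=vw$ be a horizontal edge, with $w$ on the right, belonging to a north-east staircase of single edges. Then $B_e\ge d_w$.*

*Proof.* List the edges of the staircase as $e_0,e_1,\dots,e_{2k}=e$, starting with its horizontal edge in row $1$. Put
$$A(\nu)=m_{e_0}+\sum_{j=1}^k\bigl(m_{e_{2j}}-m_{e_{2j-1}}\bigr).$$
By (3.1), the sum $\sum_\nu|\nu|A(\nu)$ telescopes to $2+2d_w$.

A term of $A(\nu)$ is positive only if $\nu$ is born at the corresponding edge $e_{2j}$, and it then equals $1$. If $j<k$, the next term is $-1$ by Lemma 3.4(b,c). So $A(\nu)\le0$ unless $\nu$ is born at $e$, in which case $A(\nu)\le1$. ∎

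**Lemma 3.6.** *Let a plaquette have lower vertices $v,w$ and upper vertices $v',w'$, from left to right. Suppose that its bottom and right edges are single and that it violates (2.6). If $\nu$ is born at $vw$, then $s_{v'}(\nu)+s_{w'}(\nu)\ge2$.*

*Proof.* Both terms are even and non-negative, so it suffices to show that one is positive. Let $\kappa=\pm1$ be the valuation of $a_E$ at $v$. At an $X$-vertex the sign of $u_v$ can be chosen so that $\kappa=1$.

By (3.4), the leg $a_N$ has valuation $\kappa$ at $v$ and $-\kappa$ at $w$. One may therefore take
$$u_w\equiv u_v+\kappa\theta_1,\qquad u_{w'}\equiv u_v+\kappa(\theta_1-\theta_2). \tag{3.9}$$
At $w'$ one has $\nu(a_S)=\kappa$, and $\nu(a_E)=0$ by Lemma 3.4(b). Writing $\tau=\nu(a_W)$ there gives
$$s_{w'}=|\tau-\kappa|+1-|\tau|,$$
which equals $2$ unless $\tau\kappa>0$.

The left and top edges are both single or both double. In the latter case their sign may be taken to be $+1$. Class III is invariant under $x\mapsto1/x$ at all vertices, which reverses $\kappa$, so in that class take $\kappa=-1$.

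*Suppose the two edges are single, or are double with $\kappa=1$.* Then $x_{v'}\equiv g(u_v+\kappa\theta_4)$, where $g(s)$ is one of $X(s)$, $Y(s)$, $Y(-s)$. The condition $\tau\kappa>0$ means that $x_{v'}\equiv g(u_{w'}+\kappa\theta_3)$, with the same $g$. Since $u_v$ is not constant, this and (3.9) would imply (2.6). Hence $s_{w'}=2$.

*Suppose they are double and $\kappa=-1$.* Then $x_{v'}\equiv\infty$. By Lemma A.1(c), the coefficient of $x^2$ in the equation at $v'$ is proportional to $x_{w'}-Y(u_v+\theta_3-\theta_4)$. This is a unit, by (3.9) and the failure of (2.6). The equation can therefore hold only if a neighbour of $v'$ has a pole. The neighbours $W,E,S$ are not constant, so $x_N\equiv\infty$. Thus at $v'$ one has $m_N>0$, $m_W=0$ and $m_S=m_E$, which gives $s_{v'}>0$. ∎

### (e) Proof that 1 implies 2

The solution of (3.2) with $d=1$ on rows $0,1$ is
$$d_{(n,t)}=1+\sum J_{(n',t')}, \tag{3.10}$$
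where the sum is over $t'\ge1$ and $|n-n'|<t-t'$, with $n-n'+t-t'$ odd. By Proposition 3.3 all terms are non-negative. In particular, $d$ is non-decreasing along both upward diagonals.

The value $x_N$ depends on $x_v$. Indeed, it depends on $x_S$ for generic $x_v$, but not when the leg of a single horizontal edge has a pole. So $x_v$ is a root of a non-zero polynomial whose coefficients are multilinear in its four neighbours. Gauss's lemma and monotonicity now give
$$d_v\le d_N+d_S+d_W+d_E\le4d_N. \tag{3.11}$$

Suppose that some plaquette violates (2.6). After a reflection, the double staircases run north-east. Of the two north-east staircases bordering the plaquette, at least one is single. After a half-turn if necessary, it is the one containing the bottom and right edges.

Let $T\ge4$ be an even vertical period. Place the plaquette in $t\geq1$, label it as in Lemma 3.6, and let the subscript $j$ denote translation by $(0,jT)$. Proposition 3.3 and Lemmas 3.5 and 3.6 give
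$$J_{v'_j}+J_{w'_j}\ge d_{w_j}.$$
From (3.10) and (3.11),
$$d_{w_k}\ge\sum_{j<k}J_{w'_j},\qquad 4d_{w_k}\ge d_{w_k-(0,1)}\ge\sum_{j<k}J_{v'_j}.$$
Hence $5d_{w_k}\ge\sum_{j<k}d_{w_j}$, and $d_{w_k}$ grows at least like $(6/5)^k$.

On the cylinder, $T$ steps of the evolution define a birational map $\Phi$ of $\mathbb P^{2L}$. The standard inequality $\deg\Phi^{k}\le(\deg\Phi^{-k})^{2L-1}$ shows that the growth is exponential downwards as well. The cylinder is obtained from the plane by identifying initial values, which cannot increase $d_v$. So the entropy in the plane is positive in both vertical directions. Reflection in a diagonal gives the two horizontal directions. ∎

## 4. Degree bound and Lax matrices

### (a) Proof that 2 implies 4

**Proposition 4.1.** *If a striped arrangement satisfies (2.6), then $d_{(n,t)}\le2t^2-2t+1$. Equality holds if all legs have the form (2.3), and in particular for $A4$.*

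*Proof.* Suppose first that all edges are single. Fix $\nu$, and assume that all multiplicities between rows $t-1$ and $t$ vanish. Then either they also vanish in row $t$ and just above it, or $\nu$ is born in row $t$.

In the second case, use the notation of Lemma 3.6. Condition (2.6) gives $\tau\kappa>0$, and Lemma 3.2 gives $|\tau|=1$. So the edge above $w'$ has multiplicity zero, and by symmetry so does the edge above $v'$. By Lemma 3.4, the singularity occupies only the four edges of the plaquette. Thus $s=0$ on rows $t$ and $t+1$, and the argument can be repeated from row $t+2$.

It follows that $s_v(\nu)=0$ for all $v$, unless $\nu$ is a component of $h_e=0$ for an initial vertical edge $e$. For such a place, induction on $t$ shows that the multiplicity is $1$ on each vertical edge of that column and $0$ elsewhere. Indeed, a horizontal edge of positive multiplicity has an end outside the column. It would therefore be a birth, which Lemma 3.4(a,b) excludes. So $s_v=2$ along the column.

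These components have total weight $4$ in each column. Hence $J_v=4$ everywhere, and (3.2) gives $d_{(n,t)}=2t^2-2t+1$.

By Lemma A.2, an arrangement with double edges is a limit of arrangements with single edges that satisfy (2.6). The solutions converge at generic initial values. The degree of a rational function in each variable cannot increase in such a limit. ∎

Together with Appendix B, this completes the proof of Theorem 2.1.

### (b) Lax matrices

Explicit Lax pairs are given in [11] for eight of the ten type-C equations, including those of classes IV and V. The exceptions are $C3_{(\frac12;\frac12;0)}$ and $C2_{(1;1;0)}$. The construction of [3,6] for discrete Toda equations extends to classes I–III, and so covers these two as well.

Assume (2.5), with the double lines running north-east, and let $\lambda$ be generic. The segment from $v$ to the center of an adjacent plaquette $p$ crosses one rapidity line, whose parameter is denoted by $\gamma$. Treat this segment as an edge with parameter $\lambda-\gamma$ and with the type and sign of the line. Let $T_{v,p}$ be the matrix of its leg at $v$, regarded as a Möbius function of $y$.

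For an edge $e$ at $v$, let $p$ and $q$ be the adjacent plaquettes reached from $v$ across the north-east and north-west lines, respectively. Define
$$L_{v,e}=T_{v,p}^{-1}\begin{pmatrix}a_e&0\\0&1\end{pmatrix}T_{v,q}\in PGL_2 .$$

**Proposition 4.2.** *For each edge $e=vw$, one has $L_{w,e}=L_{v,e}^{-1}$. The Lax equation*
$$L_{v,W}L_{v,S}^{-1}=L_{v,N}L_{v,E}^{-1}$$
*is equivalent to the equation centered at $v$.*

*Proof.* The two sides of the Lax equation are $\operatorname{diag}(a_W/a_S,1)$ and $\operatorname{diag}(a_N/a_E,1)$, multiplied by the same outer factors. This proves the second statement.

For the legs (2.3) with $Z=X$, it is known ([2]; [3, Proposition 1 and Appendix A]) that
$$a(x_v;\psi_p;\lambda-\alpha)=a(x_v;x_w;\beta-\alpha)\,a(x_v;\psi_q;\lambda-\beta)$$
is a three-leg form of $Q4$, $Q3_{(1)}$ or $Q2$. It is equivalent to the same relation with $v\leftrightarrow w$ and $p\leftrightarrow q$. This is the first statement for these legs. The other cases follow from the limit of Lemma A.2, since the factors $\rho^{\varepsilon}$ cancel between the two sides. ∎

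## 5. Conclusion

For periodic striped arrangements of type-A and type-C equations, the assignment of parameters required by CAFCC has been shown to be necessary as well as sufficient for vanishing algebraic entropy. The consistent cubes of [9,11] therefore account for all integrable arrangements of this kind. The degree growth is either at most quadratic or exponential.

The theorem does not cover type-B equations, patterns that are not striped, or lattices in which neighbouring equations assign different data to their common edge. In the last case Lemma 3.1 fails, so a different argument would be needed.

## Appendix A. Properties of the type-A and type-C equations

Define $h_e$ by
$$\partial_y\log a_e=\frac{Z'(u)}{h_e(x,y)}. \tag{A.1}$$
For a single edge this gives the familiar symmetric biquadratic
$$h_e=Z'(u)\,\frac{(y-Z(u+\theta))(y-Z(u-\theta))}{Z(u+\theta)-Z(u-\theta)}.$$
For a double edge with $\varepsilon=1$, it gives:

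- $Y'(u)(y-X(u+\theta))$ in class I, written at the $Y$-vertex;
- $xy-e^{-\theta}$ or $x+y+\theta$ in class II;
- $xy$ in class III.

For $\varepsilon=-1$, replace $h(\theta)$ by $-h(-\theta)$. In every case, (A.1) gives the same polynomial at both ends of the edge.

For a single edge, the curve $h_e=0$ is parametrised by $(Z(u),Z(u\pm\theta))$ with $2\theta\ne0$. From this and the formulas above, the $(2,2)$ curves in $\mathbb P^1\times\mathbb P^1$ have the following properties.

- **(E1)** Singular points and components $x=\text{const}$ occur only over special values of $x$.
- **(E2)** The curve of a single edge is reduced and contains no line $x=\text{const}$ or $y=\text{const}$. Its only point over a special value $x_0$ is $(x_0,x_0)$.
- **(E3)** The two double edges at a vertex have the same components $x=\text{const}$, with the same multiplicities.

Factorise $h_e=\ell_e^+\ell_e^-$ with $\ell_e^+/\ell_e^-=a_e$. The factors are affine in $y$, and (A.1) says that $\ell^-\partial_y\ell^+-\ell^+\partial_y\ell^-=Z'$. Define
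$$F=\frac{\ell_W^+\ell_E^+\ell_N^-\ell_S^--\ell_W^-\ell_E^-\ell_N^+\ell_S^+}{Z'(u)}. \tag{A.2}$$

**Lemma A.1.**

*(a) $F$ is a polynomial of degree at most two in $x$. On $F=0$,*
$$(\partial F/\partial x_N)^2\,h_N=h_Wh_Eh_S. \tag{A.3}$$
*As a bilinear form in $x_N,x_S$, it has determinant $\pm h_Wh_E$.*

*(b) Let $x_0$ be a special value. There is no $(x_W,x_E)\in\mathbb P^1\times\mathbb P^1$ for which $F$ has a double root at $x=x_0$ identically in $x_N,x_S$.*

*(c) Suppose that $E,S$ are double with $\varepsilon=1$, and that the vertex is an $X$-vertex or lies in class II or III. Then the coefficient of $x^2$ is a non-zero constant times $x_E-Y(u_S+\theta_E-\theta_S)$.*

*Proof.* (a) At an $X$-vertex, the two products in (A.2) are exchanged by $u\mapsto-u$, so $F$ is a polynomial in $x$. In the elliptic case, (2.2) makes the numerator an odd elliptic function. Its only pole is at $u=0$ and has order at most $7$, which gives degree two. For the other type-A equations, (2.2) cancels the terms of higher degree. For type C at an $X$-vertex the bound is immediate.

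At a $Y$-vertex with $E,S$ double and $\varepsilon=1$, $F$ is proportional to
$$\ell_W^+\ell_N^-\,c(x;x_E;\theta_E)-\ell_W^-\ell_N^+\,c(x;x_S;\theta_S). \tag{A.4}$$
Here, and for type A at a $Y$-vertex, all powers of $x$ other than $1,x,x^2$ cancel on using (2.2).

On $F=0$, the relation for $\ell^\pm$ above gives
$$\ell_N^\pm\,\partial F/\partial x_N=-\ell_W^\pm\ell_E^\pm\ell_S^\mp.$$
The product of these two equations is (A.3). The determinant follows from (A.3) and $\partial x_N/\partial x_S=-h_N/h_S$.

(b) By symmetry, take any double edges to be $E,S$ with $\varepsilon=1$. For (A.4), consider the coefficient of $x_S$ if $x_E\neq\infty$, and that of $x_E$ if $x_E=\infty$. It is a multiple of $\ell_W^\mp\ell_N^\pm$. The second factor has a root depending on $x_N$, so $x_0$ is at most a simple root.

In the other cases, a double root would give $h_Wh_E$ a root of order four. By (E2), each horizontal neighbour across a single edge must then equal $x_0$. The value $x_0=0$ is reduced to $\infty$ by the symmetry $x\mapsto1/x$ of $A3_{(0)}$. A double root at $\infty$ means that $F$ does not depend on $x$.

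For type A, the coefficient of $x_Wx_E$ at $x_N=x_S=0$ is proportional to
$$\frac{Z(u+\theta_N)Z(u+\theta_S)-Z(u-\theta_N)Z(u-\theta_S)}{Z'(u)}.$$
Its coefficient of $x$ is a non-zero multiple of $\sinh(\theta_N+\theta_S)$ or $\theta_N+\theta_S$. This does not vanish, by (2.4).

For type C at an $X$-vertex, take the coefficient of $x_W$ at $x_N=0$. If $x_E\ne\infty$, take the coefficient of $x_S$ in it, and otherwise put $x_S=0$. Up to a constant, the result is the odd part of
$$X(u-\theta_N)\bigl(x_E-Y(-u-\theta_E)\bigr)\qquad\text{or}\qquad X(u-\theta_N)\,Y(u-\theta_S),$$
divided by $X'(u)$. Both have degree exactly one in $x$.

(c) Expand (A.2) or (A.4) at $x=\infty$ and use (2.2). The leading coefficient is proportional to $e^{\theta_S}x_E-e^{\theta_E}x_S$ in the hyperbolic case, and to $x_E-x_S-\theta_E+\theta_S$ in the rational case. ∎

**Lemma A.2.** *Every hyperbolic or rational striped arrangement of classes I–III is a limit of arrangements that have only $X$-vertices and single edges. These satisfy (2.6) if the given arrangement does.*

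*Proof.* At each $Y$-vertex put $\tilde x=\frac12e^\Lambda x$ in the hyperbolic case, or $\tilde x=\Lambda^2+2\Lambda x$ in the rational case. Then $\tilde x=X(\Lambda+u+o(1))$ as $\Lambda\to+\infty$. On double edges put $\tilde\theta=\theta-k\varepsilon\Lambda$, where $k=1,2,1$ in classes I, II, III.

These shifts are constant along rapidity lines, so they preserve (2.2) and (2.6). Condition (2.4) holds for large $\Lambda$. Substitution in (2.3) with $Z=X$ shows that each leg tends to the required one. For a double edge one must first divide by a factor $\rho^\varepsilon$, where $\rho$ depends only on $x$ and $\Lambda$. These factors cancel in (2.1). ∎

## Appendix B. Equations with additive legs

At an *additive vertex*, $x=u$ and the equation is $\varphi_W+\varphi_E=\varphi_N+\varphi_S$. A single edge has $\varphi=2\theta/(x-y)$ and $h=(x-y)^2/2\theta$, which gives $A2_{(0;0)}$. There are two classes of double edges.

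- **Class IV** joins a rational $Y$-vertex to an additive vertex. The former has $c=y$ and the equation $C1_{(1)}$. The latter has $\varphi=(y+\theta)/x$ and the equation $C2_{(0;0;0)}$. Here $h$ is the variable at the additive end.
- **Class V** joins two additive vertices, with $\varphi=-y$, $h=-1$ and the equation $C1_{(0)}$.

For $\varepsilon=-1$ the additive leg is $-\varphi(x;y;-\theta)$. With $\varphi$ in place of $\log a$, (A.1) and Lemma 3.1 are unchanged. The results up to Lemma 3.5 hold as before at $Y$-vertices. The remaining changes are as follows.

**Polynomial form.** At an additive vertex take
$$F=(h_Wh_Eh_Nh_S)^{1/2}(\varphi_W+\varphi_E-\varphi_N-\varphi_S).$$
Lemma A.1(a) is immediate, and part (b) holds for every $x_0$. For type C, the coefficients of $x_E$ and $x_S$ are multiples of $(x-x_W)(x-x_N)$. For type A, the determinant forces $x_W=x_E=x_0$, and the root is then simple because $\theta_W+\theta_E\ne0$.

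**Proposition 3.3.** The argument of Case 3 now applies to any residue of $x_v$, without using Lemma 3.2. Case 2 is unchanged. In the remaining case, $x_v$ is not constant and the residues of $x_W,x_E$ are independent. Then $m_e$ is twice the order of the pole of $\varphi_e$, and at most one horizontal leg has a pole. Some vertical leg has a pole of at least the same order, so $s_v\geq0$.

**Lemmas 3.4 and 3.5.** Let $\nu$ be born at $e=vw$. The proof that $x_v$ is not constant is unchanged. Put $f=x_w-x_v$ and $p=\nu(f)$. Let $g=x_S-x_v$ if $m_S>0$, and let $g$ be a unit $\hat x_S+\text{const}$ otherwise. Then $f,g$ violate (3.6), so they are conjugate and $m_S=2p-2$. This gives the independence statement of Lemma 3.2, and hence Lemma 3.4(b).

Suppose the edge below $w$ had multiplicity at least $2p$. The difference $g'$ of its two variables would then satisfy (3.6) with $f$ and commute with $g$. This forces $[g']=0$, although $\nu(g')>0$.

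So $e$ gives the dominant pole at both of its ends, and the edges above $v,w$ have multiplicity $2p$. In Lemma 3.5, each positive term is therefore $2$ and is followed by $-2p$. This gives $2B_e\ge2+2d_w$, as required.

**Lemma 3.6.** First let $v$ be additive. To leading order, $\varphi_N=-2\theta_1/f$ at $v$. Up to terms of valuation greater than $p$,
$$x_{w'}-x_v=f(\theta_1-\theta_2)/\theta_1.$$

If the left edge is single, then to the same order $x_{w'}-x_{v'}=f(\theta_1-\theta_2-\theta_4)/\theta_1$. At $w'$, the leading terms of $\varphi_W$ and $\varphi_S\sim-2\theta_1/f$ agree only if (2.6) holds. Otherwise $m_N=m_W$ there, and $s_{w'}=2p$.

If the left edge is double, then $x_{v'}\sim-2\theta_1x_v/f$ in class IV and $x_{v'}\sim2\theta_1/f$ in class V. Suppose the variable above $v'$ has no pole. In the equation at $v'$, or in its logarithm, the single legs contribute $2(\theta_4-\theta_3)/x_{v'}$. The double legs contribute $(x_{w'}-x_v)/x_v$ or $-(x_{w'}-x_v)$, respectively. The sum vanishes at order $p$ only if (2.6) holds. So the variable above $v'$ has a pole, and $s_{v'}=m_N>0$.

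Finally, let $v$ be a $Y$-vertex of class IV with a double left edge. Then $x_{v'}\equiv0$ for $\kappa=1$, and $x_{v'}\equiv\infty$ for $\kappa=-1$. Up to a constant, the coefficients of $1$ and $x^2$ in $F$ at $v'$ are
$$x_Wx_N(x_E-x_S+\theta_3-\theta_4)\qquad\text{and}\qquad x_E-x_S-\theta_3+\theta_4.$$
By (3.9), the relevant factor in $x_E,x_S$ has residue $\kappa(\theta_1+\theta_3-\theta_2-\theta_4)\ne0$. Hence $x_N\equiv x_{v'}$, and again $s_{v'}=m_N>0$.

**Proposition 4.1.** Both classes are limits of the rational class II. For class IV, multiply the variables at the additive vertices by $\Lambda\to\infty$. For class V, replace $\theta$ by $\theta/\Lambda$ on single edges and by $\theta/\Lambda-\varepsilon\Lambda$ on double edges. In both cases, $\Lambda$ times the logarithm of (2.1) tends to the additive equation, and (2.6) is preserved. The degree bound follows.
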